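# The bifurcation current at the boundary of the space of rational maps of any degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we compute the Lelong number of the bifurcation current at every point of the compactification $\mathbb P^{2d+1}$ of $\mathrm{Rat}_d$. We also compute its intersection with the boundary and the boundary part of its self-intersection. For $d=2$ this determines the measure at infinity left unidentified by Berteloot and Gauthier, and corrects a factor 2 in their Lelong numbers.

## 1. Results

A nonzero pair $F$ of binary forms of degree $d$ defines a point of $\mathbb P^{2d+1}$. The space $\mathrm{Rat}_d$ is the complement of the irreducible hypersurface $\Sigma=\{\operatorname{Res}=0\}$. Let $L$ be the Lyapunov exponent of the measure of maximal entropy, and let $T_{\rm bif}=dd^cL$, with the normalization $dd^c\log|g|=[g=0]$. Let $\hat T$ be the trivial extension of $T_{\rm bif}$ to $\mathbb P^{2d+1}$. We shall see that it has mass 2.

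### Previous work

Berteloot and Gauthier [BG] extended $T_{\rm bif}$ to a current $\hat T_M$ on the compactified quadratic moduli space $\overline{\mathcal M}_2=\mathbb P^2$. They showed that its Lelong numbers are concentrated at the points $\infty_{p/q}=[1:2\cos(2\pi p/q):0]$, where $1\le p\le q/2$ and $\gcd(p,q)=1$. They computed its intersection with the line at infinity $\mathbb L_\infty$. Their description of $\hat T_M^2$ contains an unidentified measure $\mu_\infty$.

Using the counts of Kiwi and Rees [KR], Gauthier, Okuyama and Vigny [GOV] found the mass of $\mu_{\rm bif}=T_{\rm bif}^2$. Their formula is equivalent to
$$\mu_{\rm bif}(\mathcal M_2)=\frac13-\frac18\sum_{i,j\ge1}\frac{\gcd(i,j)}{2^{i+j}}.\tag{1}$$

In any degree, $L(f_t)=\eta\log|t|^{-1}+o(\log|t|)$ along a meromorphic family, where $\eta$ is a non-Archimedean Lyapunov exponent [D3, F]. The error term can be unbounded [DO]. I know of no earlier determination, for $d\ge3$, of the quantities in Theorems 1–3.

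### Lelong numbers

Write $F\in\Sigma$ as $H\Phi$, where $H$ is the gcd of the two components of $F$. Let $\varphi$ be the map induced by $\Phi$. As in [D2], the zeros of $H$ are the *holes*, and $m(x)=\operatorname{ord}_xH$ is the *depth* of $x\in\mathbb P^1$. Put
$$\delta=\sum_{h\text{ hole}}(m(h)-1).$$

Suppose $\varphi$ is nonconstant. Let $k(x)$ be its local degree at $x$, and put $N(x)=m(x)+k(x)$. Let $\Gamma$ be the unique bounded function on $\mathbb P^1\times(0,1]$ with
$$d\,\Gamma(x,s)=\begin{cases}1&\text{if }m(x)s\ge1,\\ m(x)s+\Gamma\big(\varphi(x),\min\{k(x)s,\,1-m(x)s\}\big)&\text{otherwise.}\end{cases}$$

Call a hole $h$ of depth $m$ *exceptional* if the following three conditions hold:

- $h$ is periodic under $\varphi$, of exact period $q$ and with multiplier $\lambda\neq0$;
- every other hole on its cycle has depth less than $m$;
- the map $g(\eta)=\lambda(\eta+\eta^{-m}/m)$ satisfies $g^r(1)=0$ for some $r$.

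Such an $r$ is unique. With $N=N(h)$, put
$$\Gamma_h=\begin{cases}\Gamma(\varphi(h),k(h)/N)&\text{if $h$ is not exceptional},\\ (1-d^{-(r-1)q})\,\Gamma(\varphi(h),1/N)+d^{-(r-1)q}\,\Gamma(\varphi(h),2/N)&\text{if $h$ is exceptional.}\end{cases}$$

**Theorem 1.** *Let $F=H\Phi\in\Sigma$. If $\varphi$ is nonconstant, then*
$$\nu(\hat T,F)=\frac1d\Big(\delta+\sum_{c\text{ not a hole}}(k(c)-1)\,\Gamma(\varphi(c),1)+\sum_{h\text{ hole}}N(h)\,\Gamma_h\Big).$$
*If $\varphi$ is constant, then $\nu(\hat T,F)=(\delta+2)/(d+1)$ when its value is a hole, and $\nu(\hat T,F)=\delta/d$ otherwise. All Lelong numbers of $\hat T$ are rational.*

The Lelong number therefore depends on more than the orbit combinatorics. For $d=3$, a simple noncritical fixed hole that is not exceptional has $N\Gamma_h=1/2$. If $\lambda=i/2$, it has $N\Gamma_h=5/9$.

### Intersections

The map
$$\iota:\mathbb P^1\times\mathbb P^{2d-1}\to\Sigma,\qquad \iota(h,\Phi)=(z\wedge h)\,\Phi(z),$$
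is finite and birational. Consider two hypersurfaces in its source:

- $A_n$ is the closure of the set of $(h,\varphi)\in\mathbb P^1\times\mathrm{Rat}_{d-1}$ with $\varphi^n(c)=h$ for some critical point $c$. It is empty if $d=2$.
- $C_n$ is the closure of the set of $(h,\varphi)\in\mathbb P^1\times\mathrm{Rat}_{d-1}$ with $\varphi^n(h)=h$.

**Theorem 2.** *The product $\hat T\wedge[\Sigma]$ is well defined, and*
$$\hat T\wedge[\Sigma]=\iota_*\sum_{n\ge1}\frac{[A_n]+2[C_n]}{d^{n+1}}.$$

**Theorem 3.** *The product $\hat T\wedge\hat T$ is well defined. With $\kappa=1+\frac1{d(d-1)}$, and with $T_{\rm bif}^2$ extended by zero,*
$$\hat T\wedge\hat T=T_{\rm bif}^2+\frac1{d^2}\,\iota_*\Big(\kappa\sum_{n\ge1}\frac{[A_n]+2[C_n]}{d^{2n}}+\sum_{i,j\ge1}\frac{[C_{\gcd(i,j)}]}{d^{i+j}}\Big).$$

**Corollary 4.** *If $\omega$ is the Fubini–Study form, then*
$$\int_{\mathrm{Rat}_d}T_{\rm bif}^2\wedge\omega^{2d-1}=4-\frac{2(2d-1)}{d^2(d-1)}-\sum_{i,j\ge1}\frac1{d^{i+j+2}}\Big(2+3\sum_{l=1}^{\gcd(i,j)}(d-1)^l\Big).$$

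**Corollary 5.** *On $\overline{\mathcal M}_2$ one has $\nu(\hat T_M,\infty_{p/q})=\frac1{2(2^q-1)}$ for all $q\ge2$, and all other Lelong numbers vanish. Moreover*
$$\hat T_M^2=\mu_{\rm bif}+\frac7{180}\,\delta_{\infty_{1/2}}+\sum_{p/q,\ q\ge3}\frac14\Big(\frac1{(2^q-1)^2}+\frac3{4^q-1}\Big)\delta_{\infty_{p/q}}.$$

Thus the measure at infinity is purely atomic. Taking masses gives a new proof of (1), with no counting of hyperbolic components. We do not treat the powers $\hat T^p$ with $p\ge3$.

**A correction.** Theorem 4.2(1) of [BG] (arXiv version) gives the Lelong number $1/(2^q-1)$ for $q\ge3$, and Proposition 5.2 there uses that value. It is in fact the mass of $\hat T_M\wedge[\mathbb L_\infty]$ at $\infty_{p/q}$. The argument in [BG] identifies the multiplicity of $\mathrm{Per}_n(0)$ at this point with its intersection number with $\mathbb L_\infty$, and these differ. For example, in Milnor's coordinates [M], $\mathrm{Per}_3(0)$ is the cubic
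$$(\sigma_1+\sigma_2)^2(2\sigma_1+\sigma_2)-\sigma_1(\sigma_1+2\sigma_2)+12\sigma_1+28=0.$$
It is smooth at $\infty_{1/3}=[1:-1:0]$ and tangent there to $\mathbb L_\infty$.

## 2. A potential for $\hat T$

Put $\rho=\log|\operatorname{Res}|$ on $\mathbb C^{2d+2}$. Factor the discriminant in $z$ of $F(z)\wedge w$ as
$$D_0(F;w)=\prod_{j=1}^{2d-2}(v_j\wedge w).$$
Off $\Sigma$, the vectors $v_j$ lift the critical values. Define
$$D_n(F;w)=\prod_j\big(F^n(v_j)\wedge w\big),\qquad U_n(F)=d^{-n-1}\log\|D_n(F;\cdot)\|,$$
using a Hermitian norm on binary forms. Up to sign, $D_n$ is the resultant of $D_0(F;\cdot)$ and $F^n(\cdot)\wedge w$. So it is a homogeneous polynomial in $F$, of degree $2d^{n+1}-2$, with integer coefficients.

The norm $\|D_n\|$ is comparable to $\prod_j\|F^n(v_j)\|$, with constants depending only on $d$. For $F$ in a bounded set we have the standard inequalities
$$C^{-1}|\operatorname{Res}F|\,\|z\|^d\le\|F(z)\|\le C\|z\|^d.$$
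Hence, locally and after enlarging $C$, the functions $U_n+Cd^{-n}$ decrease to a plurisubharmonic (psh) function $U$, and
$$U_n+2d^{-n-1}\rho-Cd^{-n}\le U\le U_n+Cd^{-n}.\tag{2}$$
Off $\Sigma$ we have $U=\frac1d\sum_j\mathcal G_F(v_j)$, where $\mathcal G_F=\lim d^{-n}\log\|F^n\|$.

Write $\det DF(z)=\prod_j(c_j\wedge z)$. DeMarco's formula [D1] states that
$$L=\sum_j\mathcal G_F(c_j)-\tfrac2d\rho-\log d.$$
Off $\Sigma$, the forms $\prod_j(F(c_j)\wedge w)$ and $D_0(F;w)$ are nonzero and proportional. Their ratio is homogeneous of degree $2d$ in $F$ and has no zero or pole off $\Sigma$. It is therefore a constant multiple of $\operatorname{Res}F$. Consequently
$$U=L+\tfrac1d\rho+\text{const}.\tag{3}$$

So $U$ is log-homogeneous of degree 2, and $dd^cU$ defines a current of mass 2 extending $T_{\rm bif}$. In §3 we show that $U\not\equiv-\infty$ on $\Sigma$. This current therefore does not charge $\Sigma$, and it equals $\hat T$.

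## 3. Proof of Theorem 2

Let $F=H\Phi$ with $H(z)=z\wedge h$ and $\deg\Phi=e:=d-1$. Put
$$\alpha_n=D_{n-1}(\Phi;h),\qquad\gamma_n=\Phi^n(h)\wedge h,$$
where $D_n(\Phi;\cdot)=1$ if $e=1$. The product rule for discriminants gives
$$D_0(F;w)=\pm(\Phi(h)\wedge w)^2D_0(\Phi;w).$$
By induction, as in [D2],
$$F^n(z)=\Phi^n(z)\prod_{i=1}^nH(\Phi^{i-1}(z))^{d^{n-i}}.\tag{4}$$
Therefore
$$D_n(F;w)=\pm(\Phi^{n+1}(h)\wedge w)^2\,D_n(\Phi;w)\prod_{i=1}^n(\alpha_i\gamma_i^2)^{d^{n-i}}.\tag{5}$$

Where $\operatorname{Res}\Phi\ne0$, the logarithms of the norms of the first two factors are $O(n+e^n)$. On that set, then,
$$U(H\Phi)=\sum_{i\ge1}d^{-i-1}\log|\alpha_i\gamma_i^2|.\tag{6}$$

On any compact set, $\log|\alpha_i\gamma_i^2|\le C(i+e^i)$. The mean of this function on the unit torus is nonnegative, because $\alpha_i\gamma_i^2$ is a nonzero integer polynomial. So the series converges in $L^1_{\rm loc}$ to a psh function. In particular $U$ is locally integrable with respect to $[\Sigma]$.

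Applying $dd^c$ to (6) proves Theorem 2, once we know that $\alpha_n$ and $\gamma_n$ are reduced equations of $A_n$ and $C_n$. This follows from the next lemma.

**Lemma 6.** *The polynomial $D_n\circ\iota$ does not vanish identically on $\{\operatorname{Res}\Phi=0\}$. Each component $Y$ of $\{\alpha_n\gamma_n=0\}$ has a nonempty Euclidean open subset whose very general point has $\operatorname{Res}\Phi\neq0$ and is of one of the following types.*

*(A) There is exactly one pair $(j,v)$, with $j\geq1$ and $v$ a critical value of $\varphi$, such that $\varphi^{j-1}(v)=h$. The point $h$ is not periodic, and $v$ is a simple root of $D_0(F)$. The function $u=\varphi^{j-1}(v)-h$ has nonzero differential.*

*(C) The point $h$ has exact period $q$, and its multiplier satisfies $|\lambda|>1$ or $\lambda=1$. No critical orbit of $\varphi$ meets its cycle. The function $u=\varphi^q(h)-h$ has nonzero differential, and $\varphi^{jq}(h)-h$ is a unit times $u$ for every $j\ge1$.*

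*Proof.* At a general point of the irreducible hypersurface $\{\operatorname{Res}\Phi=0\}$, the map $F$ has two simple holes in general position and a general reduction of degree $d-2$. Then $D_0(F)\ne0$. Its roots are the critical values of the reduction and the images of the holes. Their first $n$ iterates avoid the holes, so $D_n(F)\ne0$. By (5), $Y$ is not this hypersurface.

Suppose $d\ge3$. The projection $Y\to\mathbb P^{2d-1}$ has finite fibres over $\mathrm{Rat}_e$, so it is onto. A very general $\varphi$ has distinct critical values with infinite, pairwise disjoint orbits. Indeed, if $\varphi(0)=0$ and the critical values are distinct points of $\mathbb C^*$, any given orbit relation fails for $\epsilon\varphi$ when $\epsilon$ is small. This gives the dichotomy and all the assertions in (A).

In the periodic case, $Y$ has a point above $1+(\zeta-1)z^{-e}$, where $\zeta^e=1\neq\zeta$. The critical points of this map are strictly preperiodic, so all its cycles are repelling. Hence $|\lambda|>1$ on an open subset of $Y$, and there $\partial u/\partial h=\lambda-1\ne0$.

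Suppose $d=2$, and let $\mu_1,\mu_2$ be the eigenvalues of $\Phi$. Then
$$\gamma_n=\gamma_1\,\frac{\mu_1^n-\mu_2^n}{\mu_1-\mu_2},$$
which is reduced. One component is $C_1$, where $\lambda$ is arbitrary. On the others $\varphi$ has finite order $q\ge2$, so $\lambda=1$.

Finally, $\varphi^{jq}(h)-h=(1+\lambda+\dots+\lambda^{j-1})u+O(u^2)$, and the coefficient is nonzero. ∎

## 4. Proof of Theorem 1

### 4.1 Reduction to a generic line

The function $U$ is invariant under conjugation by $\mathrm{SL}_2$, so we may choose the affine coordinate freely. Let $K\subset\mathbb C$ be a countable algebraically closed field over which $H$ and $\Phi$ are defined. Choose a pair $G=(G_1,G_2)$ of forms of degree $d$ whose coefficients are algebraically independent over $K$. Put $F_t=F+tG$, with induced map $f_t$.

The multiplicity of $D_n$ at $F$ is $\operatorname{ord}_tD_n(F_t)$. So (2) gives
$$\nu(\hat T,F)=\lim_n d^{-n-1}\operatorname{ord}_tD_n(F_t).$$
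The Puiseux coefficients used below are algebraic functions of $G$. To exclude an algebraic relation over $K$ among them, it suffices to show that the relation does not persist when $G$ varies.

For general $w$, the multiple roots of $F\wedge w$ are the multiple holes. In $F_t\wedge w$, a hole of depth $m$ splits into $m$ roots at mutual distances $\asymp|t|^{1/m}$. Hence $\operatorname{ord}_tD_0(F_t)=\delta$.

Let $z=z(t)$ be a Puiseux germ in $\mathbb P^1$, with a lift $\hat z$ of order 0. Define its *weight* by $\operatorname{wt}(z)=\operatorname{ord}_tF_t(\hat z)$. The weight vanishes unless $z(0)$ is a hole. Put
$$\Lambda(z)=\sum_{i\ge0}d^{-i-1}\operatorname{wt}(f_t^i(z)).$$
By homogeneity,
$$d\,\nu(\hat T,F)=\delta+\sum_v\Lambda(v),\tag{7}$$
where the sum runs over the $2d-2$ critical values of $f_t$.

### 4.2 Constant $\varphi$

Take $\varphi\equiv0$ and all holes finite. Then $f_t=tG_1/(H+tG_2)$, and the critical points solve $G_1'H-G_1H'=O(t)$.

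Near a hole $h$ of depth $m\geq2$ there are $m-1$ critical points, at distance $O(|t|^{1/(m-1)})$. Their images tend to $[G(h)]$, which is not a hole. The other $2d-2-\delta$ critical points tend to non-holes, so their images tend to $0$. If $0$ is not a hole, all weights in (7) vanish, and $\nu=\delta/d$.

Suppose $0$ is a hole. Put
$$R=G_1/H,\qquad M(\xi)=\frac{G_1(0)}{H'(0)\xi+G_2(0)}.$$
A germ tending to a non-hole $y$ has weight 0. Its image $tR(y)+o(t)$ has weight 1, and its second image tends to $M(R(y))$.

Along the critical orbits, the points $(M\circ R)^n(y)$ with $n\ge1$ are never holes. If $H'(0)=0$, they all equal $[G(0)]$. Otherwise let $G_2(0)\to\infty$, keeping fixed $G_1$ and the values of $G_2$ at the other holes. The initial points $y$ do not move. Induction gives
$$(M\circ R)^n(y)\sim \frac{G_1(0)}{nG_2(0)},$$
which is small and nonzero, hence not a hole.

So the weights alternate between 0 and 1, and
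$$d\,\nu=\delta+\frac{\delta}{d^2-1}+\frac{(2d-2-\delta)d}{d^2-1}=\frac{d(\delta+2)}{d+1}.$$

### 4.3 Nonconstant $\varphi$: the local rules

Choose the coordinate so that the countable union $\mathcal O$ of the grand orbits of the holes and of the critical points of $\varphi$ lies in $\mathbb C$. With $W=G\wedge\Phi$ we have
$$f_t=\varphi+\frac{tW}{\Phi_2(H\Phi_2+tG_2)}.\tag{8}$$
For $x\in\mathcal O$, with $m=m(x)$ and $k=k(x)$, define $a_x$ and $b_x$ by
$$\varphi(x+z)-\varphi(x)\sim a_xz^k,\qquad \frac W{H\Phi_2^2}(x+z)\sim b_xz^{-m}.$$
Then $a_x\in K^*$. The $b_x$ attached to the holes are algebraically independent over $K$.

Say that a germ is in *state* $(x,s,\xi)$ if it equals $x+\xi t^s+o(t^s)$. Here $0<s\le1$, and we require $\xi\ne0$ when $s<1$. Since $W(x)\ne0$, its weight is $\min\{ms,1\}$. There are two possibilities for its image.

**Exit: $ms\ge1$.** The image tends to the *exit point* $[G(x)+c\,\xi^m\Phi(x)]$. Here $c=0$ if $ms>1$, and $c=H^{(m)}(x)/m!$ if $ms=1$. If the exit point is not in $\mathcal O$, all later weights vanish.

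**Step: $ms<1$.** By (8), the image is $\varphi(x)+\xi't^{s'}+o(t^{s'})$, where $s'=\min\{ks,1-ms\}$ and
$$\xi'=\begin{cases}a_x\xi^k&\text{if }s<1/N(x),\\ a_x\xi^k+b_x\xi^{-m}&\text{if }s=1/N(x),\\ b_x\xi^{-m}&\text{if }s>1/N(x).\end{cases}\tag{9}$$
At a hole, call the second case a *tie* and the third an *inversion*. A *cancellation* is a tie with $\xi'=0$. Unless there is a cancellation, the image is in state $(\varphi(x),s',\xi')$.

Thus a germ in state $(x,s,\xi)$ has $\Lambda=\Gamma(x,s)$, provided its orbit has no cancellation and no exit point in $\mathcal O$.

We next locate the critical values. A critical point $c$ of $\varphi$ that is not a hole gives $k(c)-1$ critical values, each in state $(\varphi(c),1,b_c)$.

Near a hole $h$, the equation for a critical point $h+z$ has the form
$$ka_hz^{2m+k-1}(1+O(z))-mb_h\,t\,z^{m-1}(1+O(z))+O(t^2)=0.$$
Its Newton polygon gives two groups of roots.

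- There are $m-1$ roots of order at least $1/(m-1)$. Their images tend to $[G(h)]\notin\mathcal O$ and contribute nothing to (7).
- There are $N=m+k$ roots in states $(h,1/N,\beta)$, where $\beta^N=mb_h/(ka_h)$. Their first step is a tie without cancellation, and their images have $(x,s)=(\varphi(h),k/N)$.

Consider the critical orbits to which we have assigned states. If such an orbit has no cancellation, every coefficient $\xi$ along it depends only on $W$. Replacing $G$ by $G+B\Phi$, for a form $B$ of degree $\deg H$, fixes $W$ and moves the exit point. So the exit point is not in $\mathcal O$.

An orbit with $s=1$ keeps $s=1$ until it exits, and so has no cancellation. It remains to study cancellations along the orbit of $(h,1/N,\beta)$.

### 4.4 Cancellations

**Lemma 7.** *The orbit of $(h,1/N,\beta)$ has a cancellation if and only if $h$ is exceptional.*

*Proof.* Suppose first that $h$ satisfies the first two conditions in the definition of an exceptional hole. Then $s=1/N$ all round the cycle, and the first case of (9) applies away from $h$. The return map on $\eta=\xi/\beta$ is $g$. So a cancellation occurs exactly when $g^r(1)=0$ for some $r$.

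It remains to show that a cancellation forces those two conditions. Up to the first cancellation we have $s\in\frac1N\mathbb Z\cap(0,1)$. The coefficient $\xi$ is a rational function of the independent variables $\beta$ and $b_x$, where $x\neq h$ runs over the holes.

If $\xi$ is not a constant times a Laurent monomial, it has a zero or a pole along a hypersurface of the torus. All three rules in (9) preserve this property, and it excludes cancellation. So all coefficients before the first cancellation are monomials. At every tie up to and including that cancellation, $\xi^{N(x)}/b_x$ must then be constant. Since $N(x)\ge2$, this forces $x=h$ and $\xi\in K^*\beta$. In particular $h$ is periodic.

Call the steps strictly between the initial tie and the next tie the *stretch*. No pair $(x,s)$ occurs twice in the stretch, since otherwise no further tie would occur. Every step at $h$ in the stretch is an inversion, because $s\ge1/N$.

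If the stretch has no inversion, the first return to $h$ is a tie. The product of the local degrees on the cycle is then 1. At each other hole $x$ on the cycle we have $1/N<1/N(x)$, so $m(x)<m(h)$. These are the two required conditions.

Assume now that the stretch contains an inversion. We show that no cancellation can occur. The *slope* of a step is the exponent of $\xi$ in (9), namely $k(x)$ or $-m(x)$. A step of slope $1$ fixes $s$, and a step of slope $-1$ replaces $s$ by $1-s$.

*Claim. The inversions in the stretch at a hole $x\ne h$ split into consecutive pairs. All steps from the first member of a pair to the second, inclusive, have slope $\pm1$. The two values of $s$ in a pair are distinct and have sum 1.*

The exponent of $b_x$ in $\xi$ is zero at both ends of the stretch. Each step multiplies it by the slope, and an inversion at $x$ then adds 1. Consider an inversion at $x$ after which the exponent is zero, for instance the last one. Then $m(x)=1$, and the exponent just before it is 1. So there is a previous inversion at $x$, and all intermediate slopes are $\pm1$.

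Since $(x,s)$ does not repeat, the two values of $s$ are distinct and have sum 1. The product of the strictly intermediate slopes is therefore $+1$. So the exponent is zero just before the previous inversion. Continuing backwards proves the Claim.

Next we show that $m(h)=1$. If some $x\ne h$ has an inversion, this follows from the Claim, because $h$ is passed between the members of a pair. Otherwise the first return to $h$ is an inversion with $s=J/N$, where $J\ge2$ is the product of the local degrees on the cycle. Then $m(h)J<N\le m(h)+J$, which again gives $m(h)=1$.

So the stretch starts with $s=1-1/N\ge1/2$. Let $h_1$ be the next hole on the cycle, possibly $h$ itself. No critical point is met before $h_1$, since $s$ would become 1. The step at $h_1$ is an inversion.

Suppose $h_1\ne h$. By the Claim, a full round has slopes $\pm1$. So the non-holes on the cycle are not critical, and $s\in\{1/N,1-1/N\}$ during the first round. Suppose a hole $x\neq h$ has its first inversion at one of these two values. By the Claim it inverts at $s=1/N$, and hence at every passage. This applies to $h_1$, which is therefore reached with $s=1/N$ in the second round.

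Suppose some hole fails to invert in the first round, and let $x$ be the first such hole. It is reached with $s=1/N$ in the first round, and hence with $s=1-1/N$ in the second. There it inverts for the first time. So it inverts at every passage, a contradiction.

Thus, whether or not $h_1=h$, all holes on the cycle are simple and invert at every passage in the stretch. Their number is odd, since one round changes $s$. The other points of the cycle are not critical. One round, with the inversion rule used at $h$, therefore acts as an involution
$$(s,\xi)\mapsto(1-s,C/\xi).$$

The tie rule at $h$ is the inversion rule applied to $\xi/(1+y)$, where $y=a_h\xi^N/b_h$. So ties recur every second round, with
$$y\mapsto y/(1+y)^N.$$
Initially $y=1/k(h)>0$. Hence $y$ never equals $-1$, and there is no cancellation. ∎

### 4.5 Exceptional holes

Let $h$ be exceptional, so that $N=m+1$. Note that $\lambda\neq1$, since otherwise the $g$-orbit of 1 would stay positive.

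**Lemma 8.** *If $g_\tau(\eta)=g(\eta)+\tau\eta^{1-m}$, then $\partial_\tau g_\tau^r(1)|_{\tau=0}\ne0$.*

*Proof.* We use infinitesimal Thurston rigidity, in the following form [LSS, Theorems 2.1 and 3.2]. Take a postcritically finite map that is not a flexible Lattès map, and a deformation with constant critical multiplicities. If it preserves all critical orbit relations to first order, then it is tangent to the conjugacy class.

The critical points of $g$ are the $N$-th roots of unity $\zeta$, together with $0$ if $m\ge2$. We have $g^r(\zeta)=0\mapsto\infty\mapsto\infty$. The points $g^i(\zeta)=\zeta g^i(1)$ with $0\le i<r$ are pairwise distinct. A flexible Lattès map has square degree and only simple critical points, so $g$ is not one.

We have $g_\tau(\zeta\eta)=\zeta g_{\zeta\tau}(\eta)$. So if the derivative in the statement vanished, all critical relations would persist to first order. Then
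$$\eta^{1-m}=X\circ g-g'X$$
for some $X=x_0+x_1\eta+x_2\eta^2$. The coefficient of $\eta^2$ gives $x_2=0$. The coefficient of $\eta^{-m-1}$ then gives $x_0=0$. The right side is now a multiple of $\eta^{-m}$, a contradiction. ∎

Put $\sigma=t^{1/N}$. Let $z_0,z_1,\dots$ be the orbit of the critical value. It is holomorphic in $\sigma$, and the cancellation gives $z_{(r-1)q}=\varphi(h)+O(\sigma^2)$.

Replace $G$ by $G+\tau G^*$, where $G^*$ vanishes at all holes. This does not change $G(x)$ or $b_x$ at any hole $x$. We use the coordinate $z=h+\beta\sigma\eta$ near $h$.

*Case $m\ge2$.* Choose $G^*$ so that $G^*\wedge\Phi$ has a simple zero at $h$. By (8), the step at $h$ changes by a nonzero multiple of $\tau\sigma^2\eta^{1-m}$, up to $O(\sigma^3)$. The other steps before the cancellation change by $O(\sigma^3)$.

By the chain rule and Lemma 8, the coefficient of $\sigma^2$ in $z_{(r-1)q}$ is a nonconstant affine function of $\tau$. It is therefore nonzero for our generic $G$, and the orbit continues from $(\varphi(h),2/N)$.

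The cycle has no critical point, so $s$ stays below 1. The later rules (9) are then nonconstant maps independent of $\tau$, and all later coefficients are nonconstant in $\tau$. Hence there is no further cancellation, and no exit point in $\mathcal O$.

*Case $m=1$.* Here $h$ is the only hole on its cycle. The orbit continues from $(\varphi(h),1)$ and exits at time $rq-1$.

Take $G^*=H\,\partial_\epsilon\Phi_\epsilon|_{\epsilon=0}$, where $\Phi_\epsilon$ lifts $\varphi(z-\epsilon)+\epsilon$. By (8), the return map in the coordinate $\eta$ changes by
$$(1-\lambda)\tau\sigma/\beta+O(\sigma^2).$$
By Lemma 8, the coefficient of $t=\sigma^2$ in $z_{rq-1}$ is nonconstant in $\tau$. So the exit point is not in $\mathcal O$.

In both cases the first $(r-1)q$ weights are those of the $q$-periodic pair $(\varphi(h),1/N)$. The remaining weights are those of $(\varphi(h),2/N)$. Thus $\Lambda(z_0)=\Gamma_h$, and (7) gives the formula of Theorem 1.

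Finally, $\Gamma(x,s)$ is rational for rational $s$. Indeed, the second coordinate stays in a finite set, and the orbit of $x$ is either preperiodic or meets the holes finitely often. Off $\Sigma$ the Lelong numbers vanish, because $L$ is continuous. ∎

## 5. Proof of Theorem 3

### 5.1 Reduction to multiplicities

If a local potential $a$ of a positive closed $(1,1)$-current is integrable with respect to another such current $S$, their product is defined as $dd^c(aS)$. Both the integrability condition and the product are symmetric in the two currents [DS, §4].

Put $T_n=dd^cU_n$. By §3 and symmetry, $\rho$ is locally integrable with respect to $\hat T$ and $T_n$. Since $L\ge0$, (2) and (3) give $U,U_n\ge\rho/d-C$. So all products of $\hat T$ and $T_n$ are defined.

The next lemma is a version of Demailly's comparison argument [Dem, Ch. III].

**Lemma 9.** *Let $S$ be a positive closed current. Let $a\le b+C$ be psh functions, and suppose $a,b,\rho\in L^1_{\rm loc}(S)$. Then $1_\Sigma\, dd^cb\wedge S\le1_\Sigma\, dd^ca\wedge S$.*

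*Proof.* For $\epsilon>0$, the function $w_j=\max(a+\epsilon\rho,\,b-j)$ equals $b-j$ near $\Sigma$. Hence $dd^c(w_jS)\ge1_\Sigma\, dd^c(bS)$. Let $j\to\infty$ and then $\epsilon\to0$, using dominated convergence. Then restrict to $\Sigma$. ∎

Applying the lemma to (2), in each factor in turn, gives
$$1_\Sigma T_n^2\le1_\Sigma\hat T^2\le1_\Sigma T_n^2+2d^{-n-1}[\Sigma]\wedge(\hat T+T_n).$$
The last term has mass $O(d^{-n})$. So $1_\Sigma T_n^2\to1_\Sigma\hat T^2$ in mass.

By (5) and Lemma 6, the set $\{D_n=0\}$ has codimension at least 2. Its components of codimension 2 are the $\iota(Y)$, where $Y$ is a component of $A_i$ or $C_i$ with $i\le n$. King's formula (see [ASWY]) gives
$$1_\Sigma T_n^2=d^{-2n-2}\sum_YE_n(Y)\,[\iota(Y)].$$
Here $E_n(Y)$ is the Hilbert–Samuel multiplicity of the ideal of coefficients of $D_n$, on a transversal surface germ at a general point of $\iota(Y)$. It depends only on $\|D_n\|$ up to bounded factors.

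It therefore suffices to prove
$$\lim_n\frac{E_n(Y)}{d^{2n}}=\begin{cases}\kappa\,d^{-2j}&\text{in case (A)},\\[2pt] \dfrac{2\kappa}{d^{2q}-1}+\dfrac1{(d^q-1)^2}&\text{in case (C)}.\end{cases}\tag{10}$$
These are the coefficients in Theorem 3, because a component of type (C) lies in $C_n$ exactly when $q\mid n$.

We work at a point given by Lemma 6. There $\Sigma$ is smooth, and $(u,\operatorname{Res})$ are coordinates on the transversal surface, for any extension of $u$.

### 5.2 One critical value

We allow a covering with coordinates $(u,y)$, where $\operatorname{Res}$ is a unit times $y^\theta$ and $\theta\in\{1,2\}$. For a holomorphic germ $Z$ with values in $\mathbb C^2$, let $I(Z)$ be the intersection number of its two components at the origin. We claim that
$$I(F(Z))=d^2I(Z)+\theta\operatorname{ord}_u\big(H(Z)|_{y=0}\big).\tag{11}$$

After a general linear change in the target, $F=(\ell_1\cdots\ell_d,\,Q)$. The $\ell_i$ are distinct linear forms depending holomorphically on $(u,y)$, and $\ell_1=H$ on $\{y=0\}$. Complete each $\ell_i$ to a basis $(\ell_i,\ell_i')$. Then
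$$Q\equiv r_i\,(\ell_i')^{d}\pmod{\ell_i}.$$
Here $r_2,\dots,r_d$ are units, and $r_1$ is a unit times $\operatorname{Res}$. Each factor $\ell_i(Z)$ contributes $d\,I(Z)$ to $I(F(Z))$, and $r_1$ contributes the last term of (11). This proves the claim.

Let $v$ be a nonvanishing holomorphic lift of a critical value. Put $Z_n=F^n(v)$ and $\chi_i=\operatorname{ord}_uH(\Phi^{i-1}v)|_{y=0}$. By (4),
$$\operatorname{ord}_uH(Z_n)|_{y=0}=\chi_{n+1}+\sum_{i\le n}d^{n-i}\chi_i.$$
Since $I(Z_0)=0$, summing (11) gives
$$\lim_n\frac{I(Z_n)}{d^{2n}}=\theta\sum_{i\geq1}\chi_i\Big(d^{-2i}+\sum_{n\ge i}d^{-n-i-2}\Big)=\theta\kappa\sum_{i\geq1}\chi_id^{-2i}.\tag{12}$$

In case (A), only one critical value meets the hole, so $\|D_n\|\asymp\|Z_n\|$ and $E_n(Y)=I(Z_n)$. Here $\theta=1$, $\chi_j=1$, and all other $\chi_i$ vanish. So (12) gives (10).

### 5.3 Case (C)

Choose the coordinate so that the cycle of $h$ is finite. Let $p$ be the root near $h$ of the denominator of $f$. Near $h$ we can write
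$$f(z)=\psi(z)+\frac{\epsilon\,\psi'(p)}{z-p},$$
where $\psi$ is holomorphic and $\epsilon$ is a unit times $\operatorname{Res}$. On $\Sigma$ we have $\psi=\varphi$ and $p=h$. Extend $u$ by $u=f^{q-1}(\psi(p))-p$, and pass to the double cover $\epsilon=y^2$.

Two critical points $p\pm y+O(y^2)$ are now holomorphic. So are their values $v^\pm$, which equal $\varphi(h)$ on $\{y=0\}$. Put $Z_n^\pm=F^n(v^\pm)$. Then $\|D_n\|\asymp\|Z_n^+\|\,\|Z_n^-\|$. The formula for the multiplicity of a product of ideals gives
$$2E_n(Y)=I(Z_n^+)+I(Z_n^-)+2J_n,\tag{13}$$
where $J_n$ is the intersection number of $\ell(Z_n^+)$ and $\ell'(Z_n^-)$ for general linear forms $\ell,\ell'$. The factor 2 on the left is the degree of the cover.

By Lemma 6, $\chi_i=1$ if $q\mid i$, and $\chi_i=0$ otherwise. So (12) gives
$$d^{-2n}I(Z_n^\pm)\to\frac{2\kappa}{d^{2q}-1}.$$

Put $o_n=\sum_{i\le n,\ q\mid i}d^{n-i}$. We show that $J_n=o_n^2$. We use a rescaling as in [E], and separate the two critical points by Fatou's theorem, as in [KR].

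By (4), both $Z_n^\pm$ have order $o_n$ along the line $y=0$. Along a line $u=\tau y$, use the coordinate $z=p+y\eta$. As $y\to0$, the map $f^q$ converges, locally uniformly on $\mathbb C^*$, to
$$\eta\mapsto\tau+\lambda(\eta+1/\eta).$$
For this map $\infty$ is a fixed point of multiplier $1/\lambda$. It is either parabolic, or attracting but not superattracting. So one of the critical points $\pm1$ has an infinite orbit, and that orbit never meets $0$.

Near $h$ we have $\|F(z,1)\|\asymp\max(|z-p|,|y|^2)$. For that critical point, each return to the hole therefore contributes exactly order 1 in $y$. So one of $Z_n^\pm$ has order exactly $o_n$ along the line.

The involution $y\mapsto-y$ exchanges $Z_n^+$ and $Z_n^-$. They therefore have the same order at the origin, and a general line shows that this order is $o_n$. We have just seen that their initial forms never vanish on the same line. Thus, for general $\ell$ and $\ell'$, the curves $\ell(Z_n^+)=0$ and $\ell'(Z_n^-)=0$ have multiplicity $o_n$ and no common tangent. Hence $J_n=o_n^2$.

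Since $d^{-n}o_n\to1/(d^q-1)$, equation (13) gives (10). ∎

## 6. Proofs of the corollaries

**Corollary 4.** The current $\hat T^2$ has mass 4. A divisor of bidegree $(a,b)$ in $(h,\Phi)$ pushes forward under $\iota$ to a cycle of degree $a+(2d-1)b$.

Put $e=d-1$ and $s_n=1+e+\dots+e^{n-1}$. The bidegrees of $\alpha_n$ and $\gamma_n$ are $(2e-2,\,2e^n-2)$ and $(e^n+1,\,s_n)$. Hence
$$\deg\iota_*C_n=2+3es_n,\qquad \deg\iota_*(A_n+2C_n)=2d+(4d^2-4d-2)s_n.$$
Using $\sum_{n\ge1} s_nd^{-2n}=\frac{d^2}{(d^2-1)(d^2-d+1)}$, we get
$$\frac\kappa{d^2}\sum_{n\ge1}\frac{\deg\iota_*(A_n+2C_n)}{d^{2n}}=\frac{2(2d-1)}{d^2(d-1)}.$$
Taking masses in Theorem 3 gives the formula. ∎

**Corollary 5.** By [S], the map $\pi=[\sigma_1\operatorname{Res}:\sigma_2\operatorname{Res}:\operatorname{Res}]$ is the geometric quotient of the stable locus of $\mathbb P^5$ onto $\overline{\mathcal M}_2=\mathbb P^2$. We have $\pi^*\hat T_M=\hat T$, since the two currents agree off $\Sigma$ and neither charges $\Sigma$. By invariance we may compute on a surface germ transversal to a conjugacy class. On such a germ $\pi$ is finite.

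The point with $\varphi(z)=az$ and $h=1$ maps to $[1:a+1/a:0]$. The locus $\iota(C_1)$ is unstable. The other components of the $\iota(C_n)$ give the fibres over the points $\infty_{p/q}$. By Theorems 1 and 3, there is no Lelong number and no boundary mass away from these points.

For $q\ge3$, the restriction of $\pi$ to the transversal is biholomorphic. The hole is not exceptional, because $\lambda=1$. Theorem 1 gives the Lelong number $\frac1{2(2^q-1)}$. Theorem 3, with $\kappa=3/2$, gives the stated mass.

For $q=2$, the function $a+1/a+2$ has a double zero at $a=-1$, so $\pi$ has degree 2 on the transversal. The mass is therefore $\frac12\cdot\frac14\big(\frac19+\frac15\big)=\frac7{180}$.

On the cover of §5.3, the function $U$ has Lelong number $\lim2^{-n-1}\cdot2o_n=\frac13$. The distance from $\pi(u,y)$ to $\infty_{1/2}$ is comparable to $|u|^2+|y|^2$. Hence $\nu(\hat T_M,\infty_{1/2})=\frac16$. ∎

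**Recovering (1).** Let $\phi$ denote Euler's function. The measure $\hat T_M^2$ has mass $\frac14$, and $\sum_{q\ge2}\phi(q)/(4^q-1)=\frac19$. Corollary 5 gives
$$\mu_{\rm bif}(\mathcal M_2)=\frac14-\frac1{24}-\frac18\sum_{q\ge2}\frac{\phi(q)}{(2^q-1)^2}=\frac13-\frac18\sum_{q\ge1}\frac{\phi(q)}{(2^q-1)^2}.$$
This is the value found in [GOV].
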